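\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ese}[thm]{Example}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\U}{\mathbf\Upsilon}
\newcommand{\X}{\mathscr X}\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}\newcommand{\LL}{\mathcal L}
\newcommand{\sE}{\mathsf E}\newcommand{\sP}{\mathsf P}
\newcommand{\BE}{\mathsf{BE}}\newcommand{\sine}{\mathsf{sine}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\spec}{spec}
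\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Curvature bounds of all orders]{Curvature Bounds of All Orders and a Cameron--Martin Theorem for Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyson Brownian motion, curvature bound, heat flow of polynomials, Cameron--Martin theorem}

\begin{abstract}
We show that the Bakry--\'Emery estimate $\BE(0,\infty)$ for Dyson Brownian motion is the first term of a series. For every $\beta>0$, with finitely or infinitely many particles, $P_t|\nabla F|^2$ dominates a weighted sum of the squared divided differences of all orders of $\nabla P_tF$. For $\beta=1,2,4$, the sum is exactly the dual of the metric pulled back by the backward heat flow of the characteristic polynomial. We prove a matching reverse estimate for every $\beta>0$. For $\beta=1,2,4$, this deterministic flow therefore governs, from above and from below, how much the process remembers of its initial condition, uniformly over all particle numbers and configurations. We then prove a Cameron--Martin theorem for the infinite system at every $\beta>0$: the transition probabilities from two configurations of bounded density are equivalent or mutually singular, according to an explicit criterion. For uniformly discrete configurations, the criterion is finiteness of the $L^2$-transportation distance. For $\sine_\beta$-typical configurations with $\beta=1,2,4$, a transition from singularity to equivalence can occur at any prescribed time.
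\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{Dyson Brownian motion}
Let $\beta>0$ and $\theta:=\beta/2$. We study the transition probabilities $P_t$ of
\begin{equation}\label{e:DBM}
\dd X^i_t=\dd B^i_t+\theta\sum_{j\ne i}\frac{\dd t}{X^i_t-X^j_t},
\end{equation}
where the $B^i$ are independent Brownian motions. With $N$ particles, the state space is the closure of $W_N:=\{x_1<\dots<x_N\}$. Infinite systems live in the space $\U$ of locally finite point measures on $\R$. We start them from
\[
\X:=\Big\{\gamma\in\U:\ \sup_{R\ge1}\frac{\gamma([-R,R])}{R}<\infty,\quad \lim_{R\to\infty}\sum_{x\in\gamma,\ 1<|x|\le R}\frac1x\ \text{exists in }\R\Big\}.
\]
For $\gamma\in\X$, the measure $P_t(\gamma,\cdot)$ is the limit of the laws of the finite systems started from $\gamma_R:=\gamma|_{[-R,R]}$, see Prop.~\ref{p:lim}. If $\beta\ge1$ and $\gamma$ is in Tsai's regular class, it is the time-$t$ law of the strong solution to the infinite system \eqref{e:DBM}, by \cite[Thm.~1.4]{Tsa16}.

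\paragraph{Curvature and loss of memory}
Suzuki \cite{Suz23} proved the curvature bound $\BE(0,\infty)$,
\begin{equation}\label{e:BE}
|\nabla P_tF|^2\le P_t|\nabla F|^2,
\end{equation}
for the Dirichlet form of the $\sine_\beta$ process. A stated motivation was the lack of quantitative information on the transition probabilities of interacting infinite systems. The constant $0$ is optimal for $\beta=2$. However, independent Brownian motions also satisfy \eqref{e:BE}. The inequality thus says only that the repulsion does not increase the dependence on the initial condition, whereas one expects the repulsion to erase microscopic details very quickly. This leaves two questions. How strongly does $P_t(\gamma,\cdot)$ really depend on $\gamma$? And when can two initial configurations be told apart with certainty from one sample at time $t$?

\paragraph{Main results}
Given distinct points $x_i$, a vector $g=(g_i)$ and a finite non-empty set $T$ of indices, define the divided differences and their squared sums
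\[
g[T]:=\sum_{i\in T}\frac{g_i}{\prod_{j\in T\setminus\{i\}}(x_i-x_j)},\qquad Q_n(g):=\sum_{|T|=n}g[T]^2 .
\]
Thus $Q_1(g)=|g|^2$. Set
\[
\omega_n:=n!\,(\beta/2)^{n-1}\quad\text{if }\beta\in\{1,2,4\},\qquad \omega_n:=\beta^{\,n-1}\quad\text{otherwise}.
\]

\begin{thm}[Thm.~\ref{t:fin}, \ref{t:inf}]\label{t:A}
Let $\beta>0$ and $t>0$. For every $N$, every $x\in W_N$ and every symmetric $C^1$ function $F$ whose gradient has polynomial growth,
\begin{equation}\label{e:main}
\sum_{n\ge1}\omega_n\,t^{n-1}\,Q_n\big(\nabla P_tF(x)\big)\le P_t|\nabla F|^2(x).
\end{equation}
The same holds for cylinder functions at every $\gamma\in\X$ without multiple points.
\end{thm}

Keeping only the term $n=1$ gives \eqref{e:BE}. To interpret the whole series, let $\Phi_x(z):=\prod_i(z-x_i)$ and let $S_tx$ be the ordered zeros of $e^{-\frac{\theta t}2\partial_z^2}\Phi_x$. Then $S_t$ is the flow of \eqref{e:DBM} with the noise removed. It is also the finite free convolution with a Hermite polynomial \cite{MSS22}. Let $J_t=J_t(x)$ be its Jacobian matrix.

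\begin{thm}[Thm.~\ref{t:flow}]\label{t:B}
Let $\beta>0$, $t>0$, $x\in W_N$ and $g\in\R^N$. Then
\begin{equation}\label{e:id}
\sum_{n\ge1}n!\,(\theta t)^{n-1}Q_n(g)=\big|(J_t^{\top})^{-1}g\big|^2 .
\end{equation}
Moreover, there is a symmetric polynomial $F$ with $\nabla P_tF(x)=g$ and
\[
P_t|\nabla F|^2(x)\le(1-t/s)^{-2/\beta}\,\big|(J_s^{\top})^{-1}g\big|^2\qquad\text{for every }s>t .
\]
\end{thm}

For $\beta=1,2,4$, the estimate \eqref{e:main} therefore reads $|(J_t^\top)^{-1}\nabla P_tF|^2\le P_t|\nabla F|^2$, and it is attained up to a dimension-free constant and an arbitrarily small change of time. This has two consequences. We write $\mathsf W_2$ for the Wasserstein distance, and
\[
I_t(x;v):=\sup\big\{\langle v,\nabla P_tF(x)\rangle^2:\ F\text{ bounded},\ \Var_{P_t(x,\cdot)}(F)\le1\big\}
\]
for the Fisher information that $X_t$ carries about a displacement $v$ of the initial condition.

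\begin{cor}[\S\ref{ss:cons}]\label{c:C}
Let $\beta\in\{1,2,4\}$.
\begin{enumerate}
\item[(a)] {\bf (Wasserstein contraction)} For every $C^1$ path $(x_\lambda)_{\lambda\in[0,1]}$ in $W_N$,
\[
\mathsf W_2\big(P_t(x_0,\cdot),P_t(x_1,\cdot)\big)\le\int_0^1\Big|\frac{\dd}{\dd\lambda}S_tx_\lambda\Big|\dd\lambda .
\]
\item[(b)] {\bf (Fisher information)} For all $x\in W_N$, $v\in\R^N$ and $0\le r<t<s$,
\[
\Big(1-\frac ts\Big)^{2/\beta}\,\frac{|J_sv|^2}{t}\le I_t(x;v)\le\frac{|J_rv|^2}{t-r}.
\]
The lower bound holds for every $\beta>0$.
\end{enumerate}
\end{cor}

No density, rigidity or separation of $x$ is assumed. The bound $\BE(0,\infty)$ gives (a) with $S_0=\mathrm{id}$ in place of $S_t$, and the case $r=0$ of the upper bound in (b). The gain over these can be exponential in $N$, see Example~\ref{x:H}.

\paragraph{Cameron--Martin theorem}
Let $\mathsf d_\U(\gamma,\eta)\in[0,\infty]$ be the $L^2$-transportation distance, i.e., the infimum of $(\sum_i|x_i-y_i|^2)^{1/2}$ over all matchings of $\gamma$ with $\eta$. In \cite{Suz23}, it is likened to the Cameron--Martin distance of the Wiener space. The next theorem makes this precise. We call $\gamma$ \emph{translation-bounded} if $\sup_a\gamma([a,a+1])<\infty$, and \emph{uniformly discrete} if its points are simple and their mutual distances are bounded below.

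\begin{thm}[\S\ref{s:CM}]\label{t:D}
Let $\beta>0$ and let $\gamma,\eta\in\X$ be translation-bounded. If
\begin{equation}\label{e:CM}\tag{CM}
\gamma-\eta=h'\quad\text{for some $h$ in a Sobolev space $H^{-m}(\R)$, $m\in\N$},
\end{equation}
then $P_t(\gamma,\cdot)$ and $P_t(\eta,\cdot)$ are equivalent for every $t>0$. Otherwise they are mutually singular for every $t>0$. If $\gamma$ and $\eta$ are uniformly discrete, then \eqref{e:CM} holds if and only if $\mathsf d_\U(\gamma,\eta)<\infty$.
\end{thm}

Without uniform discreteness the two conditions differ. For $\gamma=\sum_{k\in\Z}2\delta_k$ and $\eta=\sum_k(\delta_{k-u_k}+\delta_{k+u_k})$ with $|u_k|\le\frac14$, condition \eqref{e:CM} means $\sum u_k^4<\infty$, whereas $\mathsf d_\U<\infty$ means $\sum u_k^2<\infty$.

Equilibrium configurations are not translation-bounded. For them the terms of high order in \eqref{e:main} produce a phase transition.

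\begin{thm}[\S\ref{s:crit}]\label{t:E}
Let $\beta\in\{1,2,4\}$. Then $\sine_\beta$-a.e.\ $\gamma$ belongs to $\X$ and has the following property. For every $\tau\in(0,\infty)$, there is $\eta\in\X$ such that $P_t(\gamma,\cdot)$ and $P_t(\eta,\cdot)$ are mutually singular for $t<\tau$ and equivalent for $t>\tau$.
\end{thm}

\subsection*{Comparison with literature}
The bound \eqref{e:BE} in \cite{Suz23} concerns the semigroup of a Dirichlet form. That semigroup is identified there with \eqref{e:DBM} for $\beta=1,2,4$, and we make no claim about this identification for other $\beta$. For $\beta=2$, Suzuki \cite{Suz25} went on to prove the $\mathsf{RCD}(0,\infty)$ property, with Wasserstein contraction and Harnack inequalities in terms of $\mathsf d_\U$. These bounds are one-sided and correspond to the term $n=1$. Infinite systems with deterministic initial data were constructed by Katori--Tanemura \cite{KT10}, Tsai \cite{Tsa16} and Assiotis--Li \cite{AL26}. The encoding of configurations by entire functions in \S\ref{s:inf} follows \cite{KT10,AL26}.

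The form $Q_2$ is the Hessian of the logarithmic energy, which drives the local relaxation flow of Erd\H os--Schlein--Yau \cite{ESY11}. The homogenisation theory of \cite{BEYY16,LSY19} compares two coupled solutions with a deterministic kernel, up to polynomially small errors and under regularity assumptions on the initial data. The flow $S_t$ is known to describe the limit $\beta\to\infty$, see \cite{GM20,VW19}, and Jacobians of finite free convolutions are studied in \cite{GSS26}. In Cor.~\ref{c:C}, $\beta$ is fixed. We are not aware of an earlier estimate of this type, or of an earlier criterion for the equivalence of two Dyson transition probabilities. For independently perturbed points, related questions go back to Kakutani \cite{Kak48} and were studied by Peres--Sly \cite{PS14}.

Several tools are borrowed. The bordered matrix construction of $P_t$ is due to Forrester \cite[Appendix]{For13}, and we extend it to vector fields. Moments of characteristic polynomials are also described by the duality of Desrosiers \cite{Des09}. Expanding a variance in iterated gradients is classical \cite{Led95}, as is the idea of retaining selected terms of a Gaussian chaos expansion, see e.g.\ \cite{Cha09}. Here the selected terms are indexed by self-avoiding paths. They involve only the first derivatives of $P_tF$, and they sum to \eqref{e:id}.

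\subsection*{Outlook for further study}
We expect \eqref{e:main} to hold with the weights $n!\,\theta^{n-1}$ for every $\beta>0$, but for $\beta\notin\{1,2,4\}$ we prove it only with the smaller weights $\beta^{n-1}$. For arbitrary pairs in $\X$, we obtain a necessary condition for non-singularity (Prop.~\ref{p:nec}) but not a full classification.

\subsection*{Outline of the article}
Section~\ref{s:pre} fixes notation. Section~\ref{s:flow} proves Thm.~\ref{t:B}. The curvature bound is proved for finite systems in Section~\ref{s:fin} and for infinite systems in Section~\ref{s:inf}. Sections~\ref{s:CM} and~\ref{s:crit} prove Thm.~\ref{t:D} and Thm.~\ref{t:E}.

\section{Notation and Preliminaries}\label{s:pre}

\subsection{Finite systems}
For every $\beta>0$ and every starting point in $\overline W_N$, equation \eqref{e:DBM} has a unique strong solution in $\overline W_N$, see \cite{CL97}. We identify functions on $\overline W_N$ with symmetric functions on $\R^N$. The generator is
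\[
\LL=\tfrac12\Delta+\theta\D,\qquad \D:=\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.
\]
Since $|X_t|^2$ is a squared Bessel process, $P_t(x,\cdot)$ has Gaussian tails. The operator $\LL$ lowers the degree of a symmetric polynomial by two, so It\^o's formula gives $P_t=e^{t\LL}$ on symmetric polynomials.

We write $\partial_T:=\prod_{i\in T}\partial_i$ and $\Phi_T(z):=\prod_{i\in T}(z-x_i)$, and $e_n$ for the elementary symmetric functions. For $S\ne\emptyset$ or $S=\emptyset$, and distinct $i,j\notin S$, divided differences satisfy
\begin{equation}\label{e:dd}
g[S\cup\{i,j\}]=\frac{g[S\cup\{i\}]-g[S\cup\{j\}]}{x_i-x_j}.
\end{equation}

\subsection{Fields and Dunkl operators}\label{ss:dunkl}
A \emph{field} is a polynomial map $c:\R^N\to\R^N$ that commutes with permutations of the coordinates. The gradient of a symmetric polynomial is an example. Every field has the form $c_i(x)=\sum_k\varphi_k(x)x_i^k$ with symmetric polynomials $\varphi_k$. For a self-adjoint matrix $M$, put
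\begin{equation}\label{e:fc}
c\langle M\rangle:=\sum_k\varphi_k(\spec M)\,M^k .
\end{equation}
By diagonalising $M$, one sees that this depends only on $c$, and that $\sum_{a,b}|c\langle M\rangle_{ab}|^2=|c(\spec M)|^2$.

Let $\sigma_{ik}$ exchange $x_i$ and $x_k$. The Dunkl operators $\mathsf T_i:=\partial_i+\theta\sum_{k\ne i}(x_i-x_k)^{-1}(1-\sigma_{ik})$ commute with each other. The operator $\Delta_\theta:=\sum_i\mathsf T_i^2$ commutes with permutations, equals $2\LL$ on symmetric polynomials, and satisfies $[\Delta_\theta,x_i]=2\mathsf T_i$, see \cite{Dun89,Ros03}. We extend $P_t$ to all polynomials as $e^{t\Delta_\theta/2}$, and let it act on fields componentwise. Define
\[
(\mathsf Xc)_i:=x_ic_i,\qquad(\mathsf Lc)_i:=\mathsf T_ic_i=\partial_ic_i+\theta\sum_{k\ne i}\frac{c_i-c_k}{x_i-x_k}.
\]
These operators preserve fields. For symmetric polynomials $F$, the facts above give
\begin{equation}\label{e:lax}
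P_t\nabla F=\nabla P_tF,\qquad P_t\mathsf L=\mathsf LP_t,\qquad P_t\mathsf X=(\mathsf X+t\mathsf L)P_t .
\end{equation}

\subsection{Configurations and entire functions}
The space $\U$ carries the vague topology, and points are counted with multiplicity. A \emph{cylinder function} is $F(\gamma)=\psi(\int\phi_1\dd\gamma,\dots,\int\phi_k\dd\gamma)$ with $\psi\in C_b^\infty$ and $\phi_j\in C_c^\infty$. The gradient of a function on $\U$ is the family of its derivatives with respect to the individual points.

Let $\mathscr E$ be the Fr\'echet space of entire functions with $\sup_z|f(z)|e^{-\e|z|^2}<\infty$ for all $\e>0$. By subharmonicity, its topology is also given by the norms of $L^2(\C,e^{-\e|z|^2})$. The operators $A_t:=e^{-\frac{\theta t}2\partial_z^2}$, $t\in\R$, form a group of continuous maps on $\mathscr E$. For $t\ge0$ and a standard Gaussian variable $Z$,
\[
A_tf(z)=\E f(z+\ii\sqrt{\theta t}Z),\qquad A_{-t}f(z)=\E f(z+\sqrt{\theta t}Z).
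\]
For $\gamma\in\X$, set
\[
\Phi_{\gamma,R}(z):=\prod_{x\in\gamma,\,|x|\le1}(z-x)\prod_{x\in\gamma,\,1<|x|\le R}\Big(1-\frac zx\Big),\qquad \sigma_\gamma(z):=\sum_{x\in\gamma}\frac1{|z-x|^2}.
\]
The inequality $|1-u|\le e^{-\Re u+|u|^2/2}$ and the definition of $\X$ show that $(\Phi_{\gamma,R})_{R\ge1}$ is bounded in $\mathscr E$ and converges to a function $\Phi_\gamma$ with zeros $\gamma$. Splitting the sum at $|x|=2|z|$ gives
\begin{equation}\label{e:sig}
\sigma_\gamma(z)\le C/|z|\qquad\text{if }|z|\ge1\text{ and }|\Im z|\ge|z|/2 .
\end{equation}

\section{The heat flow of polynomials}\label{s:flow}

Let $\mathcal M_N$ be the space of symmetric polynomials that are affine in each variable. It is spanned by the functions $x\mapsto\Phi_x(z)$, $z\in\R$. For $n\ge0$, set $q_n(f,\tilde f):=\sum_{|T|=n}\partial_Tf\,\partial_T\tilde f$ and $q_n(f):=q_n(f,f)$.

\begin{lem}\label{l:ma}
Let $f\in\mathcal M_N$.
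\begin{enumerate}
\item[(a)] On $W_N$, $q_n(f)=Q_n(\nabla f)$ for $n\ge1$. For each $x\in W_N$, the map $\mathcal M_N\ni f\mapsto\nabla f(x)\in\R^N$ is onto.
\item[(b)] $P_t[\Phi_\cdot(z)](x)=A_t\Phi_x(z)$. The operator $P_t=e^{t\theta\D}$ is a bijection of $\mathcal M_N$. The map $S_t$ is the flow of the vector field $\theta\D$ on $W_N$, and $P_tf=f\circ S_t$.
\item[(c)] $\frac12\Delta q_n(f)=(n+1)q_{n+1}(f)$, and $\D q_n(f)=2q_n(f,\D f)+n(n+1)q_{n+1}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i,j\notin S$, the polynomial $\partial_Sf$ is symmetric and affine in $x_i$ and $x_j$. Hence
\[
(\partial_i-\partial_j)\partial_Sf=(x_j-x_i)\,\partial_i\partial_j\partial_Sf .
\]
By \eqref{e:dd}, this gives $\partial_Tf=(-1)^{|T|-1}(\nabla f)[T]$. The Jacobian determinant of $(e_1,\dots,e_N)$ is the Vandermonde determinant up to sign, so (a) follows.

Taking $S=\emptyset$ gives $\D\Phi_x(z)=-\frac12\partial_z^2\Phi_x(z)$, and clearly $\Delta f=0$. The flow of $\theta\D$ stays in $W_N$ for all positive times, since it increases the Vandermonde determinant while $|x|^2$ grows linearly. This proves (b).

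For (c), put $u_i:=z-x_i$, $v_i:=w-x_i$ and $r_i:=u_iv_i+a$. Then
\[
G:=\sum_na^nq_n\big(\Phi_\cdot(z),\Phi_\cdot(w)\big)=\prod_ir_i .
\]
We have $\frac12\Delta G=\partial_aG$. Moreover,
\[
r_j\,\partial_ir_i-r_i\,\partial_jr_j=(x_i-x_j)(2a-u_iu_j-v_iv_j),
\]
so $\D G=(a\partial_a^2-\frac12\partial_z^2-\frac12\partial_w^2)G$. Comparing the coefficients of $a^n$ and using bilinearity proves (c).
\end{proof}

For fixed $t>0$, define $\kappa_0:=1$ and, for $n\ge1$,
\[
\pi_n:=\prod_{j=1}^{n-1}\Big(1+\frac1{\theta j}\Big),\qquad \kappa_n:=t^n\prod_{j=0}^{n-1}(1+\theta j)=t\,(n-1)!\,(\theta t)^{n-1}\pi_n .
\]
The number $\pi_n$ is the sum of the first $n$ Taylor coefficients of $(1-u)^{-1/\theta}$, all of which are positive. Hence, for $s>t$,
\begin{equation}\label{e:pi}
(t/s)^{n-1}\pi_n\le(1-t/s)^{-2/\beta},\qquad\text{and also}\qquad\kappa_n\le n!\,\big((1+\theta)t\big)^n .
\end{equation}

\begin{thm}\label{t:flow}
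Let $\beta>0$. The identity \eqref{e:id} holds. For $f\in\mathcal M_N$ and $x\in\R^N$,
\begin{equation}\label{e:var}
\Var_{P_t(x,\cdot)}(f)=\sum_{n\ge1}\kappa_n\,q_n(P_tf)(x),\qquad P_t|\nabla f|^2=\sum_{n\ge1}n!\,(\theta t)^{n-1}\pi_n\,q_n(P_tf).
\end{equation}
For $x\in W_N$ and $g\in\R^N$, there is $f\in\mathcal M_N$ with $\nabla P_tf(x)=g$ such that, for all $s>t$,
\begin{equation}\label{e:rev}
t^{-1}\Var_{P_t(x,\cdot)}(f)\le P_t|\nabla f|^2(x)\le(1-t/s)^{-2/\beta}\,|(J_s^\top)^{-1}g|^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $f_r:=P_{t-r}f$, so that $\partial_rf_r=-\theta\D f_r$. Define
\[
d_n(r):=q_n(f_r)(S_rx)\quad(x\in W_N),\qquad m_n(r):=P_r[q_n(f_r)](x)\quad(x\in\R^N).
\]
Both equal $q_n(P_tf)(x)$ at $r=0$, and both vanish for $n>N$. By Lem.~\ref{l:ma}(c),
\[
d_n'=\theta n(n+1)\,d_{n+1},\qquad m_n'=(n+1)(1+\theta n)\,m_{n+1}.
\]
Taylor's formula for $m_0(t)=P_tf^2$ and for $m_1(t)=P_t|\nabla f|^2$ gives \eqref{e:var}. For $d_1(t)$ it gives
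\[
|\nabla f(S_tx)|^2=\sum_{n\ge1}n!\,(\theta t)^{n-1}q_n(P_tf)(x).
\]
By Lem.~\ref{l:ma}(a),(b), we can choose $f$ with $g=\nabla P_tf(x)=J_t^\top\nabla f(S_tx)$, and then $q_n(P_tf)(x)=Q_n(g)$. This proves \eqref{e:id}. Finally, \eqref{e:rev} follows from \eqref{e:var}, \eqref{e:pi} and \eqref{e:id} at time $s$.
\end{proof}

\begin{ese}[Hermite configurations]\label{x:H}
Let $x$ consist of the zeros of $A_rz^N$ with $r>0$. For $1\le k\le N$, let $v_k(r)$ be the derivative at $\e=0$ of the zeros of $A_r(z^N+\e z^{N-k})$. By scaling, $v_k(r)=r^{(1-k)/2}v_k(1)$. Hence $J_t(x)$ has eigenvectors that do not depend on $t$, with eigenvalues $(1+t/r)^{-(k-1)/2}$. By Cor.~\ref{c:C}(b), for $\beta=1,2,4$ the information on the $k$-th mode is exponentially small in $k$. Together with \eqref{e:rev}, this example also shows that the time in our estimate is sharp: for $s>t$, no inequality $|(J_s^\top)^{-1}\nabla P_tF|^2\le CP_t|\nabla F|^2$ holds with $C$ independent of $N$.
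\end{ese}

\section{Curvature bound for finite-particle systems}\label{s:fin}

\subsection{Self-avoiding paths}

\begin{prop}\label{p:class}
Let $\beta\in\{1,2,4\}$. Then \eqref{e:main} holds for symmetric polynomials $F$.
\end{prop}

\begin{proof}
Let $G$ be a self-adjoint real, complex or quaternionic matrix with density proportional to $e^{-\tr G^2/2t}$. An off-diagonal entry has $\beta$ independent real components of variance $t/2$, so $\E|G_{ab}|^2=\theta t$. By Dyson's theorem \cite{Dys62}, $\spec(M+G)$ has law $P_t(\spec M,\cdot)$.

Put $c:=\nabla F$ and $h:=\nabla P_tF$. The matrix $c\langle M\rangle$ is the gradient of $M\mapsto F(\spec M)$, and gradients commute with convolution. Therefore $h\langle M\rangle=\E\,c\langle M+G\rangle$. With $M_0:=\diag(x)$ and $C:=c\langle M_0+G\rangle$, we have
\begin{equation}\label{e:HS}
P_t|\nabla F|^2(x)=\sum_{a,b}\E|C_{ab}|^2 .
\end{equation}

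A \emph{path} from $a$ to $b$ is a sequence $p=(i_1,\dots,i_n)$ of distinct indices with $i_1=a$ and $i_n=b$. Set $G_p:=G_{i_1i_2}\cdots G_{i_{n-1}i_n}$, with $G_p:=1$ if $n=1$. Then $\E|G_p|^2=(\theta t)^{n-1}$. Distinct paths from $a$ to $b$ have distinct edge sets. Changing the sign of one entry shows that the corresponding $G_p$ are orthogonal for the inner product $\E\Re(U\overline V)$. We claim that
\begin{equation}\label{e:path}
\E\Re\big(C_{ab}\overline{G_p}\big)=(\theta t)^{n-1}\,h(x)[\{i_1,\dots,i_n\}].
\end{equation}

Let $Z$ be self-adjoint and supported on the edges of $p$. Let $H_p(Z)$ be the part of the polynomial $h\langle M_0+Z\rangle_{ab}$ that has degree exactly one in each of these $n-1$ entries. Each real component of $G_p$ is linear in each of the same entries. By Gaussian integration by parts, once for each edge, the left-hand side of \eqref{e:path} equals $\E\Re(H_p(G)\overline{G_p})$.

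Write $h_i=\sum_k\varphi_k(x)x_i^k$ and expand $(M_0+Z)^k_{ab}$ as a sum over walks. Every walk from $a$ to $b$ crosses every edge of $p$. So the terms of lowest degree in $Z$ have degree $n-1$, and their sum is
\[
Z_p\sum_{k_1+\dots+k_n=k-n+1}x_{i_1}^{k_1}\cdots x_{i_n}^{k_n}.
\]
The last sum is the divided difference of $z\mapsto z^k$ at $x_{i_1},\dots,x_{i_n}$. In degree $n-1$, the factor $\varphi_k(\spec(M_0+Z))$ in \eqref{e:fc} contributes only its constant term $\varphi_k(x)$. Hence $H_p(Z)=h(x)[\{i_1,\dots,i_n\}]\,Z_p$, which proves \eqref{e:path}.

Now apply Bessel's inequality to each term of \eqref{e:HS}. Each set of size $n$ carries $n!$ paths, and the result is \eqref{e:main}.
\end{proof}

\subsection{Bordered matrices}
For general $\beta>0$, we add one particle at a time. Let $N\ge2$. For $y,\xi\in\R^{N-1}$ and $\alpha\in\R$, put $w_j:=\xi_j^2$ and
\begin{equation}\label{e:bord}
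M:=\begin{pmatrix}\diag(y)&\xi\\ \xi^\top&\alpha\end{pmatrix},\qquad\det(z-M)=\Phi_y(z)\Big(z-\alpha-\sum_k\frac{w_k}{z-y_k}\Big).
\end{equation}
In this subsection, $j$ and $k$ range over $1,\dots,N-1$. Let $c$ be a field and $C:=c\langle M\rangle$. Conjugation by diagonal sign matrices shows that $C_{jj}$ and $C_{NN}$ are polynomials in $(y,w,\alpha)$, and that
\[
C_{jN}=\xi_ja_j,\qquad C_{jk}=\xi_j\xi_kb_{jk}\quad(j\ne k)
\]
with polynomials $a_j,b_{jk}$ in $(y,w,\alpha)$. Let $\sE$ denote integration over independent $w_j$ with density proportional to $w^{\theta-1}e^{-w/t}$ on $(0,\infty)$. Then
\begin{equation}\label{e:gam}
\sE w_j=\theta t,\qquad\sE[w_j\partial_{w_j}\phi]=\sE[(w_j/t-\theta)\phi].
\end{equation}
Set $\hat a_j:=\sE[w_ja_j]/(\theta t)$. For fixed $\alpha$, both $(\hat a_j)_j$ and $(\sE C_{jj})_j$ are fields in $y$. We write $\mathsf L'$ for the operator $\mathsf L$ in $N-1$ variables.

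\begin{lem}\label{l:key}
$\sE[C_{jj}-C_{NN}]=(y_j-\alpha)\hat a_j-t(\mathsf L'\hat a)_j+t\partial_\alpha\hat a_j$.
\end{lem}

\begin{proof}
We may assume that the $y_k$ are distinct. The $(j,k)$ entry of $MC=CM$ gives $b_{jk}=(a_j-a_k)/(y_j-y_k)$. The $(j,N)$ entry then gives
\begin{equation}\label{e:comm}
C_{jj}-C_{NN}=(y_j-\alpha)a_j-\sum_{k\ne j}w_k\frac{a_j-a_k}{y_j-y_k}.
\end{equation}
Consider the vector field
\[
V:=\partial_{y_j}-\partial_\alpha+(\alpha-y_j)\partial_{w_j}+\sum_{k\ne j}\frac{w_k}{y_k-y_j}(\partial_{w_k}-\partial_{w_j}).
\]
By \eqref{e:bord},
\[
\rho(z):=\frac{\det(z-M)}{\prod_{k\ne j}(z-y_k)}=z^2-(y_j+\alpha)z+\Big(y_j\alpha-\sum_kw_k\Big)-\sum_{k\ne j}\frac{w_k(y_k-y_j)}{z-y_k}.
\]
The field $V$ annihilates each term on the right, and hence both $\rho$ and $\det(z-M)$. Since $(z-M)^{-1}_{jN}=\xi_j/\rho(z)$, formula \eqref{e:fc} shows that $Va_j=0$. Apply \eqref{e:gam} to the identity $\sE[w_jVa_j]=0$ and divide by $\theta$. This yields
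\[
(y_j-\alpha)\sE a_j=(y_j-\alpha)\hat a_j-t(\partial_{y_j}-\partial_\alpha)\hat a_j+\sum_{k\ne j}\frac{\sE[(w_k-w_j)a_j]}{y_j-y_k}.
\]
Insert this into the expectation of \eqref{e:comm}. The two sums combine to $-\theta t\sum_{k\ne j}(\hat a_j-\hat a_k)/(y_j-y_k)$, as required.
\end{proof}

For a polynomial in $(y,\alpha)$, let $\sP$ apply $P_t$ in the variables $y$ and $e^{t\partial_\alpha^2/2}$ in $\alpha$, and then evaluate at $y=(x_1,\dots,x_{N-1})$, $\alpha=x_N$.

\begin{lem}\label{l:int}
For every symmetric polynomial $F$, we have $P_tF=\sP\sE[F(\spec M)]$. For every field $c$, the field $h:=P_tc$ satisfies
\begin{align}
h_N&=\sP\sE C_{NN},\qquad h_j=\sP\sE C_{jj},\label{e:I}\\
h_j-h_N&=(x_j-x_N)\,\sP\hat a_j .\label{e:II}
\end{align}
\end{lem}

\begin{proof}
By \eqref{e:lax} in $N-1$ variables and in one variable, $\sP$ maps the right-hand side of Lem.~\ref{l:key} to $(x_j-x_N)\sP\hat a_j$. Thus \eqref{e:I} for $c$ implies \eqref{e:II} for $c$.

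Next, suppose that \eqref{e:I} and \eqref{e:II} hold for $c$. The matrix of the field $\mathsf Xc$ is $MC$, and
\[
(MC)_{NN}=\alpha C_{NN}+\sum_jw_ja_j,\qquad(MC)_{jj}=y_jC_{jj}+w_ja_j .
\]
Applying $\sP\sE$ gives, respectively,
\[
x_Nh_N+t\partial_Nh_N+\theta t\sum_j\frac{h_j-h_N}{x_j-x_N},\qquad x_jh_j+t(\mathsf L'h)_j+\theta t\,\frac{h_j-h_N}{x_j-x_N}.
\]
These are the components of $(\mathsf X+t\mathsf L)h=P_t\mathsf Xc$. So \eqref{e:I} holds for $\mathsf Xc$.

We now argue by induction on the degree. The case of degree $0$ is trivial. A homogeneous symmetric polynomial $F$ of degree $d\ge1$ equals $\sum_i(\mathsf Xc)_i$ with $c=\nabla F/d$. Summing \eqref{e:I} for $\mathsf Xc$ over all components proves the first assertion for $F$. That assertion is also \eqref{e:I} for the field $(F,\dots,F)$. Every homogeneous field of degree $d$ is the sum of such a field and of $\mathsf X\tilde c$ with $\tilde c$ of degree $d-1$. This completes the induction.
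\end{proof}

Since $P_t(x,\cdot)$ has Gaussian tails, it is determined by its symmetric moments. The first assertion of Lem.~\ref{l:int} thus recovers the construction of \cite{For13}. Namely, start from one point $\alpha_1$ and border successively with corner entries $\alpha_2,\dots,\alpha_N$, replacing the matrix by its spectrum after each step. If the $\alpha_i\sim\mathcal N(x_i,t)$ and all the weights $w$ are independent, the final spectrum has law $P_t(x,\cdot)$. In particular,
\begin{equation}\label{e:garb}
P_t(x,\cdot)=\int_{\R^N}K_t(\alpha,\cdot)\,\mathcal N(x,tI)(\mathrm d\alpha)
\end{equation}
for a Markov kernel $K_t$ that does not depend on $x$. Averaging over the orderings of $x$, we may take $K_t$ symmetric in $\alpha$.

\begin{prop}\label{p:all}
Let $\beta>0$. For every field $c$ and every $x\in W_N$,
\[
\sum_{n\ge1}(\beta t)^{n-1}Q_n\big(P_tc(x)\big)\le P_t|c|^2(x).
\]
\end{prop}

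\begin{proof}
We use induction on $N$. The case $N=1$ is Jensen's inequality. By Cauchy--Schwarz, $\sE[w_ja_j^2]\ge\theta t\,\hat a_j^2$. Hence, by Lem.~\ref{l:int},
\[
P_t|c|^2=\sP\sE\sum_{a,b}C_{ab}^2\ge\sP\Big[(\sE C_{NN})^2+\sum_j(\sE C_{jj})^2+\beta t\sum_j\hat a_j^2\Big].
\]
Apply Jensen's inequality to the first term. For the other two, apply Jensen's inequality in $\alpha$ and then the induction hypothesis in $y$. Let $h:=P_tc$. By \eqref{e:II} and \eqref{e:dd}, $(\sP\hat a)[T]=h[T\cup\{N\}]$. Together with \eqref{e:I}, this gives
\[
P_t|c|^2\ge h_N^2+\sum_{\emptyset\ne T\subset\{1,\dots,N-1\}}\Big((\beta t)^{|T|-1}h[T]^2+(\beta t)^{|T|}h[T\cup\{N\}]^2\Big).\qedhere
\]
\end{proof}

\subsection{The curvature bound and its consequences}\label{ss:cons}

\begin{thm}\label{t:fin}
Let $\beta>0$ and $x\in W_N$. For every symmetric $C^1$ function $F$ whose gradient has polynomial growth, \eqref{e:main} holds, and
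\begin{equation}\label{e:RP}
\sum_{n\ge1}\frac{\omega_nt^n}{n}\,Q_n\big(\nabla P_tF(x)\big)\le\Var_{P_t(x,\cdot)}(F)\le t\,P_t|\nabla F|^2(x).
\end{equation}
The first inequality in \eqref{e:RP} also holds for bounded measurable $F$.
\end{thm}

\begin{proof}
For polynomials, \eqref{e:main} follows from Prop.~\ref{p:class}, or from Prop.~\ref{p:all} with $c=\nabla F$. Both inequalities in \eqref{e:RP} then follow from
\[
P_tF^2-(P_tF)^2=\int_0^tP_r|\nabla P_{t-r}F|^2\dd r .
\]
By \eqref{e:garb}, $|\nabla P_tF(x)|^2\le P_tF^2(x)/t$, so $\nabla P_tF(x)$ depends continuously on $F\in L^2(P_t(x,\cdot))$. It remains to approximate $F$ in this space by symmetric polynomials, together with its gradient in the $C^1$ case. To do so, cut off, mollify, periodise with a large period, truncate the Fourier series, replace the exponentials by Taylor polynomials, and symmetrise. Each step is justified by the Gaussian tails of $P_t(x,\cdot)$. A bounded measurable $F$ is first approximated in $L^2$ by continuous functions.
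\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:C}]
(a) Let $\nu_\lambda$ be the symmetrisation of $P_t(x_\lambda,\cdot)$ on $\R^N$. For $F\in C_c^\infty(\R^N)$, apply \eqref{e:main} and \eqref{e:id} to the symmetrisation of $F$. This gives
\[
\Big|\frac{\dd}{\dd\lambda}\int F\dd\nu_\lambda\Big|\le|J_t\dot x_\lambda|\,\|\nabla F\|_{L^2(\nu_\lambda)} .
\]
By the Riesz representation theorem, $(\nu_\lambda)$ solves a continuity equation whose velocity has $L^2(\nu_\lambda)$-norm at most $|J_t\dot x_\lambda|$. The $\mathsf W_2$-speed of such a curve is bounded by that norm \cite[Thm.~8.3.1]{AGS08}. Since ordering the coordinates is $1$-Lipschitz, (a) follows.

(b) Put $g:=\nabla P_tF(x)$. By \eqref{e:id}, the function $u\mapsto|(J_u^\top)^{-1}g|^2$ is non-decreasing, and its integral over $[0,t]$ is the left-hand side of \eqref{e:RP}. Hence $\langle v,g\rangle^2\le|J_rv|^2\Var(F)/(t-r)$. For the lower bound, use \eqref{e:rev} with $g=J_s^\top J_sv$, and approximate $f$ in $L^2$ by bounded functions.
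\end{proof}

\section{Curvature bound for infinite-particle systems}\label{s:inf}

Fix $\beta>0$ and $t>0$. For $\gamma\in\X$ and $z,w\in\C\setminus\gamma$, define
\begin{equation}\label{e:K}
\K_\gamma(z,w):=\sum_{n\ge1}\kappa_n\,e_n(u),\qquad u=(u_x)_{x\in\gamma},\quad u_x:=\frac1{(z-x)(\overline w-x)}.
\end{equation}
Absolute convergence is part of the next proposition. Since $n!\,e_n(|u|)\le\|u\|_1^n$, the bound \eqref{e:pi} gives
\begin{equation}\label{e:Ksmall}
|\K_\gamma(z,w)|\le2(1+\theta)t\,\|u\|_1\qquad\text{whenever }(1+\theta)t\,\|u\|_1\le\tfrac12 .
\end{equation}
For $z=w$, we have $\|u\|_1=\sigma_\gamma(z)$.

\begin{prop}\label{p:lim}
Let $\gamma\in\X$. There is a random $\Psi_\gamma\in\mathscr E$, real on $\R$, such that $Y_\gamma:=\Psi_\gamma/\Phi_\gamma$ has the following properties.
\begin{enumerate}
\item[(a)] $\E Y_\gamma(z)=1$ and $\E\big[(Y_\gamma(z)-1)\overline{(Y_\gamma(w)-1)}\big]=\K_\gamma(z,w)$ for $z,w\notin\gamma$.
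\item[(b)] Almost surely, $\sup\{|Y_\gamma(z)-1|:|z-4^k\ii|\le4^{k-1}\}\to0$ as $k\to\infty$.
\item[(c)] As $R\to\infty$, the laws $P_t(\gamma_R,\cdot)$ converge weakly on $\U$ to the law $P_t(\gamma,\cdot)$ of the zeros of $A_t\Psi_\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
List the points $x_1,x_2,\dots$ of $\gamma$ by increasing modulus, and run the bordering construction in this order. Let $\Phi^{(n)}$ be the characteristic polynomial after $n$ steps. By \eqref{e:bord}, the conditional expectation of $\Phi^{(n+1)}$ given the first $n$ steps is
\[
(z-x_{n+1}-\theta t\partial_z)\Phi^{(n)}=A_t\big[(z-x_{n+1})A_{-t}\Phi^{(n)}\big].
\]
Hence $Y_n(z):=A_{-t}\Phi^{(n)}(z)/\prod_{i\le n}(z-x_i)$ is a martingale with mean $1$. Apply \eqref{e:var} to $f=A_{-t}\Phi_\cdot(z)$, for which $P_tf=\Phi_\cdot(z)$, and polarise. This shows that the covariance of $Y_n$ is \eqref{e:K} for the first $n$ points.

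Put $\Psi_R:=\Phi_{\gamma,R}\,Y_n$ with $n=\gamma([-R,R])$. Then
\[
\E|\Psi_R(z)|^2=\sum_{T\subset\{1,\dots,n\}}\kappa_{|T|}\,|\Phi_{\gamma,R}(z)/\Phi_T(z)|^2 .
\]
All the polynomials here have real zeros, so the sum is non-decreasing in $|\Im z|$. Let $z':=\Re z+\ii(|z|+y_0)$ with $y_0$ a large constant. By \eqref{e:sig} and \eqref{e:Ksmall}, for every $\e>0$,
\[
\E|\Psi_R(z)|^2\le2|\Phi_{\gamma,R}(z')|^2\le C_\e e^{\e|z|^2}\qquad\text{uniformly in }R .
\]
For $z\notin\gamma$, the martingale $Y_n(z)$ is therefore bounded in $L^2$ and converges. In particular, \eqref{e:K} converges for $z=w$, and absolutely for all $z,w$ by Cauchy--Schwarz. By dominated convergence, $\Psi_R$ converges in mean square in each space $L^2(\C,e^{-\e|z|^2})$. The limit $\Psi_\gamma$ lies in $\mathscr E$ and satisfies (a).

By subharmonicity on the discs of radius $4^k/3$, together with \eqref{e:sig} and \eqref{e:Ksmall}, the supremum in (b) has second moment $O(4^{-k})$. This proves (b). In particular $\Psi_\gamma\not\equiv0$, and so $A_t\Psi_\gamma\not\equiv0$. Now $A_t\Psi_R$ is a constant multiple of $\Phi^{(n)}$, and it converges to $A_t\Psi_\gamma$ locally uniformly in probability. Hurwitz's theorem gives (c).
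\end{proof}

\begin{thm}\label{t:inf}
Let $\beta>0$, let $\gamma\in\X$ have no multiple points, and let $F$ be a cylinder function. Then $P_tF(\gamma)$ is differentiable in each point of $\gamma$, and \eqref{e:main} and \eqref{e:RP} hold at $\gamma$.
\end{thm}

\begin{proof}
Moving one point preserves $\X$. By \eqref{e:garb}, $P_tF(\gamma_R)$ is an entire function of the position $\zeta$ of that point, bounded by $\|F\|_\infty e^{(\Im\zeta)^2/2t}$. It converges for real $\zeta$ by Prop.~\ref{p:lim}. By Vitali's theorem, each partial derivative converges to that of $P_tF(\gamma)$.

Choose $\chi\in C_c^\infty$ such that $|\nabla F|^2\le CZ$, where $Z(\eta):=\int\chi^2\dd\eta$. Since $|\nabla Z|^2\le C'Z$, inequality \eqref{e:RP} gives $\Var Z\le C't\,\E Z$ under each $P_t(\gamma_R,\cdot)$. The laws of $Z$ are tight, so Chebyshev's inequality shows that $\E Z$ is bounded in $R$. Hence $\E Z^2$ is bounded too, and $P_t|\nabla F|^2(\gamma_R)\to P_t|\nabla F|^2(\gamma)$. The result follows from Thm.~\ref{t:fin} and Fatou's lemma.
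\end{proof}

\section{Cameron--Martin theorem}\label{s:CM}

\subsection{A necessary condition and a sufficient condition}

\begin{prop}\label{p:nec}
Let $\gamma,\eta\in\X$, and suppose that $P_t(\gamma,\cdot)$ and $P_t(\eta,\cdot)$ are not mutually singular. Then $c:=\lim_k\Phi_\eta(4^k\ii)/\Phi_\gamma(4^k\ii)$ exists and is non-zero. Moreover, there are functions $f_\gamma,f_\eta$ and a constant $C$ such that $\varrho:=\Phi_\eta/(c\Phi_\gamma)$ satisfies
\begin{equation}\label{e:ratio}
\varrho\,(1+f_\eta)=1+f_\gamma\qquad\text{on }\C\setminus(\gamma\cup\eta),
\end{equation}
and, for $\zeta\in\{\gamma,\eta\}$ and every finite or countable family of points $z_k\notin\zeta$,
\begin{equation}\label{e:bes}
\sum_k|f_\zeta(z_k)|^2\le C\,\big\|\big(\K_\zeta(z_k,z_l)\big)_{k,l}\big\|_{\ell^2\to\ell^2}.
\end{equation}
\end{prop}

\begin{proof}
Take a maximal coupling of the two laws, and lift it to a coupling of $\Psi_\gamma$ and $\Psi_\eta$ by regular conditional distributions. On an event $E$ of positive probability, $A_t\Psi_\gamma$ and $A_t\Psi_\eta$ have the same zeros. Their quotient is then entire, zero-free and real on $\R$, and its Nevanlinna characteristic is $o(r^2)$. So it is a constant multiple of $e^{bz}$ with $b\in\R$. Applying $A_{-t}$, we obtain
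\[
\Psi_\eta(z)=c'e^{bz}\,\Psi_\gamma(z+\theta tb)\qquad\text{on }E,
\]
where $b$ and $c'\ne0$ are a priori random.

Let $m_\gamma:=\Phi_\gamma'/\Phi_\gamma$, and note that $|m_\gamma'|\le\sigma_\gamma$. Take logarithmic derivatives at $4^k\ii$. By Prop.~\ref{p:lim}(b), Cauchy's estimate and \eqref{e:sig}, we find $m_\eta(4^k\ii)-m_\gamma(4^k\ii)\to b$. On the other hand,
\[
\Re m_\gamma(\ii y)=-\lim_{R\to\infty}\sum_{x\in\gamma,\ 0<|x|\le R}\frac1x\cdot\frac{x^2}{x^2+y^2}\longrightarrow0\qquad(y\to\infty).
\]
This follows by Abel summation, because the weights $x^2/(x^2+y^2)$ are monotone in $|x|$ and tend to $0$ for each $x$. The same holds for $\eta$, so $b=0$. Prop.~\ref{p:lim}(b) now shows that $\Phi_\eta(4^k\ii)/\Phi_\gamma(4^k\ii)\to c'$. Thus $c'=c$ is deterministic, and $\varrho Y_\eta=Y_\gamma$ on $E$.

Set $f_\zeta:=\E[Y_\zeta-1\mid E]$. Then \eqref{e:ratio} holds. By Cauchy--Schwarz and Prop.~\ref{p:lim}(a),
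\[
\Big|\sum_kv_kf_\zeta(z_k)\Big|^2\le\frac1{\mathbb P(E)}\sum_{k,l}v_k\overline{v_l}\,\K_\zeta(z_k,z_l)
\]
for every finitely supported $v$. This gives \eqref{e:bes}.
\end{proof}

For $x\in\R^n$, let $\nu_x$ be the symmetrisation of $\mathcal N(x,tI)$, and let $p_j(x):=\sum_ix_i^j$. We write $\chi^2(\nu|\nu'):=\int(\mathrm d\nu/\mathrm d\nu'-1)^2\dd\nu'$, which is $+\infty$ unless $\nu\ll\nu'$.

\begin{lem}\label{l:suf}
\begin{enumerate}
\item[(a)] For $x,y\in[-D,D]^n$, we have $\chi^2(\nu_x|\nu_y)\le C_{n,D,t}\sum_{j=1}^n(p_j(x)-p_j(y))^2$.
\item[(b)] Let $\gamma,\eta\in\X$. Suppose that, along a sequence $R\to\infty$, the configurations $\gamma_R$ and $\eta_R$ split into blocks $x^b$ and $y^b$ of matching sizes such that $\sum_b\chi^2(\nu_{x^b}|\nu_{y^b})$ stays bounded. Then $P_t(\gamma,\cdot)\ll P_t(\eta,\cdot)$.
\end{enumerate}
In particular, moving finitely many points of $\gamma$ does not change the null sets of $P_t(\gamma,\cdot)$.
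\end{lem}

\begin{proof}
(a) The density of $\nu_x$ with respect to $\nu_0$ is
\[
r_x(\alpha)=e^{-p_2(x)/2t}\,\frac1{n!}\sum_{\sigma}\exp\Big(\frac1t\sum_ix_{\sigma(i)}\alpha_i\Big).
\]
It is entire and symmetric in $x\in\C^n$, hence entire in $p=(p_1,\dots,p_n)$. For $p$ in a bounded set, $x$ is bounded and $|r_x(\alpha)|\le Ce^{C|\alpha|}$. Cauchy's estimate gives $|r_x-r_y|\le Ce^{C|\alpha|}|p(x)-p(y)|$. Since $r_y\ge C^{-1}e^{-C|\alpha|}$, (a) follows.

(b) The kernel $K_t$ in \eqref{e:garb} is symmetric, so $P_t(\gamma_R,\cdot)$ is the image of $\bigotimes_b\nu_{x^b}$ under $K_t$, and likewise for $\eta$. Hence
\[
1+\chi^2\big(P_t(\gamma_R,\cdot)\,\big|\,P_t(\eta_R,\cdot)\big)\le\prod_b\big(1+\chi^2(\nu_{x^b}|\nu_{y^b})\big).
\]
We conclude by the joint lower semicontinuity of $\chi^2$ under weak convergence.
\end{proof}

\subsection{Translation-bounded configurations}
Let $\gamma,\eta\in\X$ be translation-bounded. For some $\delta\in(0,\frac14)$, we can choose points $R_k\in[k+\frac14,k+\frac34]$, $k\in\Z$, with $R_{-k-1}=-R_k$, each at distance at least $\delta$ from $\gamma\cup\eta$. Put
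\[
I_k:=(R_k,R_{k+1}),\qquad\Delta_{k,j}:=\int_{I_k}(x-k)^j\dd(\gamma-\eta).
\]

\begin{lem}\label{l:cell}
Condition \eqref{e:CM} is equivalent to the following pair of conditions:
\begin{enumerate}
\item[(i)] $\sum_k\Delta_{k,j}^2<\infty$ for every $j\ge0$; in particular, $\gamma(I_k)=\eta(I_k)$ for large $|k|$;
\item[(ii)] $\gamma([-R_k,R_k])=\eta([-R_k,R_k])$ for large $k$.
\end{enumerate}
If $\gamma$ and $\eta$ are uniformly discrete, it is also equivalent to $\mathsf d_\U(\gamma,\eta)<\infty$.
\end{lem}

\begin{proof}
Assume \eqref{e:CM}. If the functions $\phi_k$ are supported in $[k-1,k+3]$ and bounded in $C^m$, then $(\langle h,\phi_k\rangle)_k\in\ell^2$. Take $\phi_k=(\chi_k(x)(x-k)^j)'$, where the cut-off $\chi_k$ equals $1$ on $I_k$ and vanishes outside its $\delta$-neighbourhood. This gives (i). Next, $h$ is constant on $(R_k-\delta,R_k+\delta)$, so $(h(R_k))_k\in\ell^2$. The integer $h(R_k)-h(-R_k)$ therefore vanishes for large $k$, which is (ii).

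Conversely, assume (i) and (ii). Then $\gamma-\eta$ has a primitive $h$ with $h(R_k)=0$ for large $|k|$. Let $m\ge\sup_k(\gamma+\eta)(I_k)$, and let $\psi\in C_c^\infty$ have a primitive $\tilde\psi$. For large $|k|$, we have $\int_{I_k}h\psi=-\int_{I_k}\tilde\psi\dd(\gamma-\eta)$. Replace $\tilde\psi$ by its interpolation polynomial at the distinct points of $\gamma\cup\eta$ in $I_k$. By Newton's formula and the Sobolev embedding, the non-constant coefficients of this polynomial in powers of $x-k$ are $O(\|\psi\|_{H^m(I_k)})$. Thus
\[
\Big|\int_{I_k}h\psi\Big|\le C\|\psi\|_{H^m(I_k)}\sum_{j<m}|\Delta_{k,j}| .
\]
Since $h$ is bounded on the remaining cells, $h\in H^{-m}$.

A matching of finite cost crosses only finitely many of the points $R_k$, so $\mathsf d_\U<\infty$ implies (i) and (ii). Conversely, $x\mapsto(p_1(x),\dots,p_n(x))$ is a diffeomorphism of $W_n$ onto its image, and hence bi-Lipschitz on compact sets. For uniformly discrete configurations, (i) therefore gives a matching of finite cost in the far cells. By (ii), the remaining points can be matched as well.
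\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:D}]
Assume (i) and (ii). Apply Lem.~\ref{l:suf} along $R=R_k$, with one fixed central block and the far cells $I_l$ as the other blocks. The quantity $\chi^2(\nu_x|\nu_y)$ is invariant under a common translation, so the constants in Lem.~\ref{l:suf}(a) are uniform in $l$. We obtain $P_t(\gamma,\cdot)\ll P_t(\eta,\cdot)$, and the reverse relation follows by symmetry.

Now suppose that the two laws are not mutually singular for some $t>0$. We derive (i) and (ii) from Prop.~\ref{p:nec}. Let $\zeta\in\{\gamma,\eta\}$. For $|\Im z|\ge1$, we have $\sigma_\zeta(z)\le C/|\Im z|$. By \eqref{e:bes} and \eqref{e:Ksmall}, there is $H\ge1$ such that $|f_\zeta|\le\frac14$ on $\{|\Im z|=H\}$. Let $\Gamma_k$ be the boundary of the rectangle $I_k+\ii(-H,H)$. We claim that
\begin{equation}\label{e:eps}
\e_k:=\sup_{\Gamma_k}\big(|f_\gamma|+|f_\eta|\big)\quad\text{satisfies}\quad\sum_k\e_k^2<\infty .
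\end{equation}

By \eqref{e:bes}, it suffices to bound the matrix $\K_\zeta(z_k,z_l)$ on $\ell^2$, uniformly over all choices $z_k\in\Gamma_k$. The term $n=1$ in \eqref{e:K} is $tBB^*$ with $B_{kx}=(z_k-x)^{-1}$. For $x\in I_l$,
\[
B_{kx}=\frac{\mathbf 1_{k\ne l}}{k-l}+O\big((1+|k-l|)^{-2}\big).
\]
Each cell contains a bounded number of points, and the discrete Hilbert transform is bounded on $\ell^2$. Hence $B$ is bounded.

For the terms $n\ge2$, we use
\[
|e_n(u)|\le\|u\|_1^2\,e_{n-2}(|u|),\qquad\|u\|_1\le C\,\frac{\log(2+|k-l|)}{1+|k-l|}.
\]
The $j$-th nearest point of $\zeta$ to $z_k$ is at distance at least $j/C$, and $e_m((j^{-2})_{j\ge1})=\pi^{2m}/(2m+1)!$. By Cauchy--Schwarz, $e_m(|u|)\le C^m/(2m+1)!$. In view of \eqref{e:pi}, the terms $n\ge2$ thus sum to $O(\|u\|_1^2)$. This is summable in $k-l$, and Schur's test proves \eqref{e:eps}.

By \eqref{e:ratio}, for large $|k|$ the principal logarithm of $\varrho$ is defined on $\Gamma_k$ and is $O(\e_k)$ there. The argument principle and an integration by parts give $\Delta_{k,0}=0$ and, for $j\ge1$,
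\[
\Delta_{k,j}=\frac j{2\pi\ii}\oint_{\Gamma_k}(z-k)^{j-1}\log\varrho(z)\dd z=O(\e_k).
\]
This is (i). For large $k$, we also have $|\varrho-1|<1$ on the boundary of $(-R_k,R_k)+\ii(-H,H)$. The argument principle then gives (ii).
\end{proof}

\section{Critical times for typical configurations}\label{s:crit}

Let $\beta\in\{1,2,4\}$. We use the following facts about $\sine_\beta$. It is a translation-invariant simple point process of finite intensity with infinitely many points, and the number of points in an interval of length $R\ge1$ has variance $O(R)$, see \cite{Meh04}. By the DLR equations \cite[Thm.~1.1]{DHLM21}, given the configuration outside $[-R,R]$ and the number of points inside, these points have an a.e.\ positive joint density.

Let $n\ge3$ and $p\in\Z$. We say that $\gamma$ has an \emph{$n$-cluster at $p$} if it has exactly $n$ points in $[p-\frac1n,p+\frac1n]$, at mutual distances at least $n^{-2}$. In that case, put
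\[
\Omega_n(p):=\sum_{x\in\gamma,\ |x-p|>1/n}|x-p|^{-2}.
\]
Otherwise put $\Omega_n(p):=\infty$.

\begin{lem}\label{l:typ}
For $\sine_\beta$-a.e.\ $\gamma$, we have $\gamma\in\X$ and $\liminf_{p\to+\infty}\Omega_n(p)\le1/n$ for every $n\ge3$.
\end{lem}

\begin{proof}
Let $D(R):=\gamma((1,R])-\gamma([-R,-1))$. The ergodic theorem gives linear growth of $\gamma([-R,R])$ and $D(R)/R\to0$. Since $\E|D(R)|=O(\sqrt R)$, the sum
\[
\sum_{1<|x|\le R}\frac1x=\frac{D(R)}R+\int_1^R\frac{D(r)}{r^2}\dd r
\]
converges almost surely. So $\gamma\in\X$.

The event $\mathcal A:=\{\liminf_p\Omega_n(p)\le1/n\}$ does not depend on the points in any bounded interval. By Poincar\'e recurrence, it contains $\{\Omega_n(0)\le1/n\}$ up to a null set. Suppose that $\mathcal A^c$ has positive probability. Then, for some large $R$, so does the event that $\mathcal A^c$ occurs and
\[
n\le\gamma([-R,R])\le\frac{R^2}{8n},\qquad\sum_{|x|>R}x^{-2}\le\frac1{2n}.
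\]
Condition on the outside configuration and on the number of points inside. With positive probability, $n$ points form a cluster at $0$ and the other inside points lie in $[R/2,R]$. Then $\Omega_n(0)\le1/n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:E}]
Fix a simple $\gamma$ as in Lem.~\ref{l:typ}, and fix $\tau>0$.

\paragraph{Construction of $\eta$}
For $n\ge3$, choose $a_n\in(0,1)$ and an integer $m_n\ge1$ with
\begin{equation}\label{e:mn}
m_na_n^2=n!\,(\theta\tau)^n .
\end{equation}
By compactness, we can take $a_n$ so small that, for every $n$-cluster $T$ at $p$ and every $\lambda\in[0,1]$, the polynomial $\Phi_T-\lambda a_n$ has simple real zeros within distance $2/n$ of $p$. Let $n_1\le n_2\le\cdots$ list each $n\ge3$ exactly $m_n$ times, so that $n_j\le j+2$. Choose integers $p_j$ with
\[
p_{j+1}\ge2p_j,\qquad p_j\ge2^{j+3}/a_{n_j},\qquad\Omega_{n_j}(p_j)\le2/n_j ,
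\]
and let $T_j$ be the $n_j$-cluster at $p_j$. We obtain $\eta$ from $\gamma$ by replacing each $T_j$ with the zeros of $\Phi_{T_j}-a_{n_j}$. Each point moves by at most $1$, and $n_j/p_j\to0$. Hence $\eta\in\X$, and the same is true if only some of the clusters are replaced.

\paragraph{Equivalence for $t>\tau$}
Let $\gamma^0,\gamma^1$ be two of these partially modified configurations. Suppose that they agree on the clusters with $n_j\le\ell$, and that the other clusters are unmodified in $\gamma^0$ and modified in $\gamma^1$. Interpolate by the zeros of $\Phi_{T_j}-\lambda a_{n_j}$ for $n_j>\ell$. The resulting configurations $\gamma^\lambda$ are simple. A point $x_i$ of the $j$-th cluster moves with velocity $a_{n_j}/\prod_{k\in T_j\setminus\{i\}}(x_i-x_k)$. Let $R$ lie between two clusters and let $0\le F\le1$. By Cauchy--Schwarz and \eqref{e:RP},
\[
\Big|\frac{\dd}{\dd\lambda}P_tF(\gamma^\lambda_R)\Big|^2=\Big|\sum_{n_j>\ell,\ p_j<R}a_{n_j}(\nabla P_tF)[T_j]\Big|^2\le\sum_{n>\ell}\frac{m_na_n^2}{(n-1)!\,\theta^{n-1}t^n}=\theta\sum_{n>\ell}n\Big(\frac\tau t\Big)^n .
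\]
Call the right-hand side $\delta_\ell^2$, and note that $\delta_\ell\to0$. By lower semicontinuity, the total variation distance between $P_t(\gamma^0,\cdot)$ and $P_t(\gamma^1,\cdot)$ is at most $\delta_\ell$.

Take $\gamma^1=\eta$. Then $\gamma^0$ differs from $\gamma$ in finitely many points, so $P_t(\gamma^0,\cdot)\ll P_t(\gamma,\cdot)$ by Lem.~\ref{l:suf}. Letting $\ell\to\infty$ gives $P_t(\eta,\cdot)\ll P_t(\gamma,\cdot)$. The choice $\gamma^0=\gamma$ gives the reverse relation.

\paragraph{Singularity for $t<\tau$}
Suppose that the two laws are not mutually singular, and apply Prop.~\ref{p:nec}. Here
\[
\varrho(z)=\prod_j\Big(1-\frac{a_{n_j}}{\Phi_{T_j}(z)}\Big),
\]
because this product tends to $1$ along the imaginary axis. Put $z_j:=p_j+\ii$. Then $1\le|\Phi_{T_j}(z_j)|\le\sqrt2$, and the product of the other factors at $z_j$ is $1+O(j/p_j^2)=1+o(a_{n_j})$. For large $j$, we thus have $|\varrho(z_j)-1|\ge a_{n_j}/2$ and $|\varrho(z_j)|\le3$. Since $\varrho-1=f_\gamma-\varrho f_\eta$ by \eqref{e:ratio},
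\begin{equation}\label{e:low}
a_{n_j}\le6\big(|f_\gamma(z_j)|+|f_\eta(z_j)|\big).
\end{equation}

Fix $s\in(t,\tau)$, a large $n$, and $\zeta\in\{\gamma,\eta\}$. We estimate the matrix $\K_\zeta(z_j,z_l)$ over the indices with $n_j=n_l=n$. By \eqref{e:pi}, $\kappa_k\le Ck!\,(\theta s)^k$. The $n$ points of the $j$-th cluster satisfy $|z_j-x|\ge1$, and the other points contribute at most $4/n$ to $\sigma_\zeta(z_j)$. Therefore
\begin{align*}
\K_\zeta(z_j,z_j)&\le C\sum_{k=0}^n\binom nk\sum_{m\ge0}(k+m)!\,(\theta s)^{k+m}\frac{(4/n)^m}{m!}\\
&=C\sum_{k=0}^n\frac{n!\,(\theta s)^k}{(n-k)!}\Big(1-\frac{4\theta s}n\Big)^{-k-1}\le C'\,n!\,(\theta s)^n .
\end{align*}
For $j<l$, split $\zeta$ according to whether $|x-p_l|<p_l/4$. By linear growth, $\sum|z_j-x|^{-2}\le C/p_l$ over the first part, and $\sum|z_l-x|^{-2}\le C/p_l$ over the second. Cauchy--Schwarz gives $\|u\|_1\le C\sqrt{n/p_l}$ in \eqref{e:K}. By \eqref{e:Ksmall}, $|\K_\zeta(z_j,z_l)|\le C\sqrt{l\,2^{-l}}$, which is summable over all pairs $j<l$.

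The matrix thus has norm at most $C\,n!\,(\theta s)^n$. Summing the squares of \eqref{e:low} and using \eqref{e:bes} and \eqref{e:mn}, we obtain
\[
n!\,(\theta\tau)^n=m_na_n^2\le C\,n!\,(\theta s)^n
\]
for all large $n$. This contradicts $s<\tau$.
\end{proof}

\end{document}
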